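# Optimal estimates of irreversibility from time series

Claude

*Autonomous unpublished manuscript*

**Abstract.** The irreversibility of a stationary time series is the rate $\sigma$ at which the Kullback–Leibler divergence between forward and reversed trajectories grows. Direct estimates of this rate rely on extrapolations whose accuracy for non-Markovian data has been unknown. Here we assume only that no transition is forbidden and that memory decays at least at some exponential rate $\kappa$. We construct an estimator that uses one correlated record of $N$ symbols, needs no extrapolation, and supplies its own error bar. For an alphabet of $m$ symbols and $2\kappa>\ln m$, its error is $O(N^{-\alpha})$. The exponent is $\alpha=t/(1+t)$, where $\Lambda(t)=\kappa(1-t)$ and $\Lambda$ is the cumulant generating function of the entropy production. We prove that near any irreversible process no estimator does better, apart from a constant factor. The lower bound holds for every $\kappa$, and implies that accuracy $\epsilon$ requires at least of order $\epsilon^{-2-\sigma/\kappa}$ samples. For windows of fixed length, a variant of the estimator removes the bias to all orders in $1/N$.

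---

A recording of a system in equilibrium has the same statistics whether it is played forward or backward. Away from equilibrium the two directions can be told apart, and the evidence accumulates at a rate set by the Kullback–Leibler divergence between them. This rate is the entropy production when all relevant variables are observed [1,2], and it remains a measure of irreversibility when most of them are hidden [3]. We ask how accurately it can be determined from a finite recording.

With a model the question is easy. For a Markov chain it is enough to count pairs of successive states, and $N$ observations give an error of order $N^{-1/2}$. Partial observations generally have memory, however, and ignoring it produces artifacts [4].

To do without a model, divide time into bins, each holding one of $m\ge2$ symbols. Let $p(w)$ be the stationary probability of a word $w$ of length $|w|$, let $\tilde w$ be the reversed word, and write $q(w)=p(\tilde w)$. The quantities of interest are
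$$
D(k)=\sum_{|w|=k}p(w)\ln\frac{p(w)}{q(w)},\qquad \sigma=\lim_{k\to\infty}\frac{D(k)}{k}. \tag{1}
$$
GrandPre, Teza and Bialek [5], following work on neural coding [6], expand the bias of the plug-in estimate of $D(k)$ in powers of $1/N$, treating the words as independent. They extrapolate in $N$, and then in $k$. This works in their Markovian examples, but it comes with no bound on the error, and it requires the words to be well sampled. Here we give estimators with guarantees for one correlated record and all window lengths, and we find the best possible rate of convergence for $\sigma$.

Let $P$ be the law of the process and $Q$ the law of its time reverse. Let $g(a|x)$ be the probability that the next symbol is $a$, given the infinite past $x$. We assume that
$$
g(a|x)\ge\delta>0,\qquad |\ln g(a|x)-\ln g(a|x')|\le Ce^{-\kappa k} \tag{2}
$$
whenever $x$ and $x'$ share their last $k\ge0$ symbols. For suitable constants this covers Markov chains of any order with positive transition probabilities, and their coarse grainings [7]. In particular it covers any partial observation of a finite irreducible Markov jump process at regular intervals.

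The constants implied by $\lesssim$ and $\asymp$ depend only on $m,\delta,C,\kappa$, and $N$ is taken larger than such a constant. A quantity is *negligible* if it is $O(N^{-j})$ for every $j$.

Reversing the words in one term of Eq (1) gives $D(k)=\sum(p-q)\ln p$. With $g(a|w)=p(wa)/p(w)$, the increments are
$$
\sigma_k\equiv D(k+1)-D(k)=\sum_{|w|=k}\sum_a[p(wa)-q(wa)]\ln g(a|w). \tag{3}
$$
Since $g(a|w)$ is an average of $g(a|x)$ over pasts ending in $w$,
$$
\sigma=\langle\ln g\rangle_P-\langle\ln g\rangle_Q,\qquad|\sigma_k-\sigma|\le2Ce^{-\kappa k}. \tag{4}
$$
The second average is the difficult one. It requires the forward dynamics after pasts that are typical of the reversed process, and these pasts are rare in the data.

Their rarity is described by two growth rates, whose existence is shown below:
$$
\Lambda(s)=\lim_{k\to\infty}\frac1k\ln\sum_{|w|=k}q^{1+s}p^{-s},\qquad
\Gamma(s)=\lim_{k\to\infty}\frac1k\ln\sum_{|w|=k}q\,p^{-s}. \tag{5}
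$$
The first sum equals $\langle e^{s\ln(p/q)}\rangle_P$, so $\Lambda$ is the generating function of the fluctuation theorem [1]. It is convex, $\Lambda(0)=0$, and $\Lambda(s)\ge\sigma s$ by Jensen's inequality. Also $\Gamma(0)=0$, and the slope of $\Gamma$ lies between $\delta$ and $\ln(1/\delta)$, because $\delta^k\le p\le(1-\delta)^k$. Hence there are unique $t\in(0,1]$ and $\beta>0$ with
$$
\Lambda(t)=\kappa(1-t),\qquad\Gamma(\beta)=\kappa,
$$
and we define
$$
\alpha=\frac{t}{1+t}\le\frac{1}{2+\sigma/\kappa}. \tag{6}
$$
We will construct an estimator with error $\lesssim N^{-\alpha}+(\ln^4N/N)^\beta$, and show that an error of order $N^{-\alpha}$ is unavoidable. The two bounds meet when $\beta>\alpha$. Hölder's inequality, applied to $qp^{-\alpha}=(q^{1+t}p^{-t})^{1-\alpha}$, gives
$$
\Gamma(\alpha)\le(1-\alpha)\Lambda(t)+\alpha\ln m=\kappa-\alpha(2\kappa-\ln m). \tag{7}
$$
Thus $\beta>\alpha$ for every process obeying Eq (2) as soon as $2\kappa>\ln m$.

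We need three standard consequences of Eq (2). The first is that word probabilities nearly factorize. Put $R=\exp[C/(1-e^{-\kappa})]$, and let $P(w|x)$ be the probability that $w$ follows the past $x$. Summing Eq (2) along $w$ gives
$$
|\ln P(w|x)-\ln P(w|x')|\le e^{-\kappa k}\ln R \tag{8}
$$
if the pasts share their last $k$ symbols. Taking $k=0$ and averaging, we see that $P(w|x)/p(w)$ and $p(uw)/[p(u)p(w)]$ lie in $[1/R,R]$. The second statement also holds for $q$. In particular, prepending one symbol multiplies $p$ or $q$ by a factor in $[\delta/R,1]$.

The second is a sum rule. A *tree* $\mathcal T$ is a finite set of words, its leaves, such that every past ends in exactly one of them [8]. Trees are grown from the empty word by repeatedly replacing a word $w$ with its $m$ extensions $aw$. Suppose that $\psi>0$ obeys $\psi(uw)\asymp\psi(u)\psi(w)$, as the summands in Eq (5) do for bounded $s$. Then $Z_k=\sum_{|w|=k}\psi(w)$ obeys $Z_{j+k}\asymp Z_jZ_k$, so $Z_k\asymp e^{\lambda k}$ for some $\lambda$, by Fekete's lemma. For $k$ beyond the depth of a tree we have $Z_k\asymp\sum_{w\in\mathcal T}\psi(w)Z_{k-|w|}$. Therefore, uniformly over trees,
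$$
\sum_{w\in\mathcal T}\psi(w)e^{-\lambda|w|}\asymp1. \tag{9}
$$

The third is mixing, which follows by coupling [9]. Continue two pasts side by side, making the next symbols agree as often as possible. After $k$ consecutive agreements, another occurs with probability at least $\exp(-Ce^{-\kappa k})$. From the start, or from any disagreement, the wait $W$ until the next disagreement is thus infinite with probability at least $1/R$, and equals $k+1$ with probability at most $Ce^{-\kappa k}$. For small $\gamma>0$ this gives $\langle e^{\gamma W}\mathbf 1_{W<\infty}\rangle\le1-1/(2R)$, whatever the history. Summing a geometric series, the time $\tau$ of the last disagreement has $\langle e^{\gamma\tau}\rangle\le2R$. So the past affects the law of all symbols beyond a gap $j$ by at most $2Re^{-\gamma j}$ in total variation.

Call a function $F$ of the whole sequence *regular* if $|F|\lesssim1$, and if altering symbols farther than $k$ from the origin changes it by $\lesssim e^{-\kappa k}$. Examples are $\ln g$ and its time reverse. Truncating $F$ at distance $j/3$ and using mixing shows that its covariance at lag $j$ decays exponentially. Its average over $n$ steps therefore has variance $\lesssim1/n$.

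We now turn to the bias. It can be removed without fitting by replacing the logarithm of a count with the harmonic number $H(J)=\sum_{j=1}^J1/j$, a device known for independent samples [10,11]. If $J$ is binomial with $M$ trials and success probability $\theta$, then
$$
0\le\langle H(J)-H(M)\rangle-\ln\theta=\sum_{j>M}\frac{(1-\theta)^j}{j}\le\frac{e^{-M\theta}}{M\theta},
\qquad \mathrm{Var}\,H(J)\le\frac{2}{M\theta}. \tag{10}
$$
To see this, let $J'$ be binomial with $M-1$ trials. Then $\partial_\theta\langle H(J)\rangle=M\langle1/(J'+1)\rangle=[1-(1-\theta)^M]/\theta$, and integrating from $\theta=1$ gives the mean. The Efron–Stein inequality [12] bounds the variance by $M\theta\langle(J'+1)^{-2}\rangle$. Finally,
$$
\langle(J'+1)^{-2}\rangle\le2\left\langle\frac{1}{(J'+1)(J'+2)}\right\rangle\le\frac{2}{(M\theta)^2}.
$$

Our estimator uses the first half of the record to decide how far back to look after each past, and the second half to measure $\ln g$. Set
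$$
K=\lceil(\ln N)/(2\kappa)\rceil,\qquad n=\lfloor(N-K)/2\rfloor,\qquad\ell=\ln^4N,\qquad\epsilon_w=e^{-\kappa|w|},
$$
and label the data $X_{1-K},\dots,X_{2n}$. For $|w|\le K$, let $N_w$ count the positions $1\le i\le n$ immediately preceded by $w$. Let $N_{w,a}$ count those at which $X_i=a$. Define $\tilde N_w$ and $\tilde N_{w,a}$ in the same way from $X_{1-K},\dots,X_n$ read backward, and put
$$
f_w=\frac{N_w+\tilde N_w}{n},\qquad d_{w,a}=\frac{N_{w,a}-\tilde N_{w,a}}{n}.
$$
Among trees of depth at most $K$ with $N_w\ge\ell$ at every leaf, choose one that minimizes
$$
\mathcal E=B+\sqrt V,\qquad B=\sum_{w\in\mathcal T}f_w\epsilon_w,\qquad V=\sum_{w\in\mathcal T}\frac{f_w^2}{N_w}. \tag{11}
$$
Since $\mathcal E=\min_{z>0}[B+zV+1/(4z)]$, and $B+zV$ is a sum over leaves, this can be done by pruning the tree from the bottom at each $z$.

For each leaf $w$, take the first $M_w=\lfloor N_w/2\rfloor$ positions $i>n$ preceded by $w$. Let $J_{w,a}$ be the number of these at which $X_i=a$. The estimate is
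$$
\hat\sigma=\sum_{w\in\mathcal T}\sum_a d_{w,a}\,[H(J_{w,a})-H(M_w)]. \tag{12}
$$
If some leaf occurs fewer than $M_w$ times, we declare failure and set $\hat\sigma=0$. The only input besides the data is $\kappa$.

Our first result is that *for every process obeying Eq (2),*
$$
\left\langle\frac{(\hat\sigma-\sigma)^2}{\mathcal E^2}\right\rangle\lesssim1, \tag{13}
$$
$$
\left\langle(\hat\sigma-\sigma)^2\right\rangle^{1/2}\lesssim\rho_N\equiv N^{-\alpha}+(\ell/N)^\beta, \tag{14}
$$
*and $\mathcal E\lesssim\rho_N$ except with negligible probability.* Equation (13) makes the observable quantity $\mathcal E$ an error bar, since the error exceeds $z\mathcal E$ with probability $\lesssim1/z^2$.

We begin the proof with the counts. Let $\mathcal G$ be the event that, for every $|w|\le K$, each of $N_w$, $\tilde N_w$ and the count of $w$ in the second half lies within $(\text{its mean}+\ell)/10$ of its mean. Divide each half into blocks of $L=\lceil\ln^2N\rceil$ positions. By mixing, the odd blocks can be replaced by independent ones at negligible cost in total variation, and so can the even blocks. Each block contributes between $0$ and $L$ to a count. Bernstein's inequality [12] then bounds the probability of a deviation by $4e^{-c\ell/L}$, with $c>0$. There are only polynomially many words, so the complement of $\mathcal G$ has negligible probability.

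On $\mathcal G$, a word with $N_w\ge\ell$ has $np(w)\ge0.8N_w$, and occurs at least $0.6N_w$ times in the second half. Failure is therefore negligible. Since $\sum f_w=2$ and $\sum N_w=n$, the Cauchy–Schwarz inequality gives $\mathcal E^2\ge V\ge4/n$. Also $|\hat\sigma|\le2H(N)$. Events of negligible probability thus make negligible contributions to Eqs (13) and (14).

Next, let $\theta_{w,a}$ be the infimum of $g(a|x)$ over pasts ending in $w$. By Eq (2), $\theta_{w,a}\ge\delta$ and $\zeta_w\equiv1-\sum_a\theta_{w,a}\le C\epsilon_w$. We compare $\hat\sigma$ with $\sigma$ through two intermediate quantities. One is $\sigma'=\sum d_{w,a}\ln\theta_{w,a}$. The other, $\sigma''$, is the average of $\ln g$ over the $n$ forward positions minus its average over the $n$ backward positions, each evaluated with its full history. Equation (2) gives $|\sigma'-\sigma''|\le CB$. The quantity $\sigma''$ does not involve the tree, and has mean $\sigma$ and variance $\lesssim1/n$. Hence $\langle(\sigma''-\sigma)^2/\mathcal E^2\rangle\lesssim1$.

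It remains to bound $\hat\sigma-\sigma'$, and here the correlations matter. We adapt Billingsley's representation of Markov chains [13]. Condition on everything up to time $n$, which fixes the tree, the $d_{w,a}$ and the $M_w$. Give each leaf its own infinite list of independent labels, equal to $a$ with probability $\theta_{w,a}$ and blank with probability $\zeta_w$. At each later step, read the next unused label of the leaf in which the current past $x$ ends. If it is a symbol, output that symbol. If it is blank, draw the symbol from $[g(\cdot|x)-\theta_{w,\cdot}]/\zeta_w$. This generates the second half with the correct law.

Among the first $M_w$ labels of leaf $w$, let $J^-_{w,a}$ count those equal to $a$, and let $J^+_{w,a}$ count those equal to $a$ or blank. These counts are binomial, and they are independent between leaves. In the absence of failure $J^-\le J\le J^+$, so
$$
|\hat\sigma-\sigma'|\le\Big|\sum_{w,a}d_{w,a}\big[H(J^-_{w,a})-H(M_w)-\ln\theta_{w,a}\big]\Big|
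+\sum_{w,a}|d_{w,a}|\big[H(J^+_{w,a})-H(J^-_{w,a})\big]. \tag{15}
$$
Now apply Eq (10), using $M_w\ge\ell/3$ and $\sum_a|d_{w,a}|\le f_w$. The first sum has negligible mean. The mean of the second is at most $\sum f_w\zeta_w/\delta\lesssim B$, plus a negligible term. By independence between leaves, each has variance $\lesssim\sum f_w^2/M_w\lesssim V$. The conditional mean square of the right side of Eq (15) is therefore $\lesssim\mathcal E^2$, which proves Eq (13).

Because $\mathcal E$ is a minimum, we can bound it by exhibiting one good tree. Define
$$
y(w)=\frac{q(w)}{p(w)\epsilon_w},\qquad\mu(w)=q(w)^{1+t}p(w)^{-t}e^{-\Lambda(t)|w|},\qquad\nu=N^{1/(1+t)}.
$$
By Eq (9), the sum of $\mu$ over any tree is $\asymp1$. The condition $\Lambda(t)=\kappa(1-t)$ gives three exact identities,
$$
q\epsilon_w=\mu y^{-t},\qquad q^2/p=\mu y^{1-t},\qquad p\epsilon_w^2=\mu y^{-1-t}. \tag{16}
$$
Grow a tree, stopping at $w$ as soon as

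- (i) $y(w)\ge\nu$, or
- (ii) $np(w)<2R\ell/\delta$, or
- (iii) $|w|=K$.

The parent of a leaf meets none of these conditions, so every leaf has $y\lesssim\nu$ and $np\ge2\ell$. On $\mathcal G$ it follows that $N_w\ge0.85\,np\ge\ell$ and $f_w\le1.2(p+q)$. The tree is thus allowed in Eq (11), and
$$
V\lesssim\frac1n\sum\frac{(p+q)^2}{p}=\frac1n\Big(3+\sum\mu y^{1-t}\Big)\lesssim\frac{\nu^{1-t}}{N}=N^{-2\alpha}.
$$

We split $B\lesssim\sum(p+q)\epsilon_w$ by the type of leaf. At leaves of type (i), $q\epsilon_w\le\mu\nu^{-t}$ and $p\epsilon_w\le q/\nu$, so they contribute $\lesssim\nu^{-t}=N^{-\alpha}$. Leaves of type (iii) contribute $\lesssim e^{-\kappa K}\le N^{-1/2}$. Leaves of type (ii) contribute
$$
\lesssim(\ell/N)^\beta\sum_{w\in\mathcal T}\big(qp^{-\beta}+p^{1-\beta}\big)e^{-\kappa|w|}.
$$
At each length the values of $q$ are a permutation of those of $p$, so $\sum p^{1-\beta}\le\sum qp^{-\beta}$ by the rearrangement inequality. Both terms therefore have growth rate at most $\Gamma(\beta)=\kappa$, and Eq (9) bounds the sum over the tree. Hence $\mathcal E\lesssim\rho_N$ on $\mathcal G$, and Eq (14) follows from Eq (13).

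The same construction handles the finite windows studied in Ref [5]. To estimate the increment $\sigma_k$, limit the depth to $\min(k,K)$ and omit leaves of length $k$ from $B$. Read the second half only at positions $n+L,n+2L,\dots$, and take $M_w=\lfloor N_w/(2L)\rfloor$. Call the result $\hat\sigma_k$, and put $\hat D(k)=\sum_{j<k}\hat\sigma_j$. Our second result is that
$$
\sup_{k\ge1}\ \frac1k\left\langle[\hat D(k)-D(k)]^2\right\rangle^{1/2}\lesssim\rho_N\ln N, \tag{17}
$$
*and at each fixed $k$ the bias of $\hat D(k)$ is smaller than every power of $1/N$.* Equation (17) includes windows for which there are far more possible words than samples.

To prove this, note that the sampled words of length $K+1$ are independent of each other and of the first half, up to a negligible error in total variation. On $\mathcal G$, the sampled count of a leaf is binomial with mean at least $0.7N_w/L\gtrsim\ln^2N$, so failure is again negligible. The symbols following a leaf are now independent draws from $g(\cdot|w)$. We can therefore take $\theta_{w,a}=g(a|w)$, with no blanks, and the bias in Eq (10) is still negligible.

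In $\sigma''$, replace $g$ by the probability conditioned on the last $k$ symbols. Its logarithm is regular uniformly in $k$. It differs from $\ln\theta_{w,a}$ by at most $C\epsilon_w$, and not at all when $|w|=k$. The proof of Eq (13) then goes through with $V$ multiplied by $L$. For the comparison tree, cut the one above at depth $k$. Its new leaves have $y<\nu$ and $np\ge2\ell$, and they do not contribute to $B$. Each increment thus has error $\lesssim\rho_N\sqrt L$, and summing gives Eq (17).

At fixed $k$ and large $N$, the full tree of depth $k$ has $\mathcal E=O(N^{-1/2})$ on $\mathcal G$. Every other tree has $B$ bounded away from zero, so the full tree is chosen. Given the first half, the bracket in Eq (12) then has mean $\ln g(a|w)$ up to negligible terms. Since $\langle d_{w,a}\rangle=p(wa)-q(wa)$, Eq (3) shows that the bias is negligible.

Could a different method converge faster than Eq (14)? Let $P_0$, with conditional probabilities $g_0$, be any process with $\sigma>0$ that obeys Eq (2) with some larger $\delta$ and smaller $C$. Let $\mathcal U_N$ be the set of processes that obey Eq (2) and have $\sup|\ln g-\ln g_0|\le1/\ln N$. Our third result is that *for every $\kappa>0$ and every such $P_0$ there is a $c>0$ such that, for all large $N$, every estimator $\check\sigma$ based on $N$ consecutive symbols has*
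$$
\sup_{P\in\mathcal U_N}P\left(|\check\sigma-\sigma(P)|\ge cN^{-\alpha}\right)\ge c. \tag{18}
$$
Here and in the proof, unlabelled quantities refer to $P_0$, and constants may depend on $P_0$. Note that $\alpha<1/2$, by Eq (6). Following Le Cam's two-point method [14], we construct a process $P_1$ that cannot reliably be distinguished from $P_0$, but whose irreversibility is smaller by $\gtrsim N^{-\alpha}$.

We first find a symbol that the reversed process favors. Put $\tilde g(a|v)=q(va)/q(v)$. Since $D(k)=\sum q\ln(q/p)$, we have
$$
\sigma_k=\sum_{|v|=k}\sum_aq(va)\ln\frac{\tilde g(a|v)}{g_0(a|v)}.
$$
Fix $k$ so large that $\sigma_k\ge3\sigma/4$ and $(C+\ln R)e^{-\kappa k}\le\sigma/4$. Some pair $(v,a_*)$ then has a logarithm of at least $3\sigma/4$. For a longer word $uv$, the ratio $\tilde g(a_*|uv)/\tilde g(a_*|v)$ equals the probability of $\tilde u$ after $a_*\tilde v$, divided by its probability after $\tilde v$. By Eq (8), the logarithm of this ratio is at most $e^{-\kappa k}\ln R$ in magnitude. Therefore
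$$
q(wa_*)\ge e^{\sigma/2}g_0(a_*|x)\,q(w) \tag{19}
$$
for all words $w$ and all pasts $x$ that end in $v$.

Now grow a tree using only rules (i) and (iii). Since $y$ changes by a bounded factor at each step, all leaves have $|w|\gtrsim\ln N$ and $y\lesssim\nu$. The leaves ending in $v$ have the form $uv$, where $u$ ranges over a tree, so their total $\mu$ is $\asymp\mu(v)\gtrsim1$. By Eq (16), their total $q\epsilon_w$ is $\gtrsim\nu^{-t}=N^{-\alpha}$. Those with $y<\nu$ have length $K$ and account for at most $N^{-1/2}$ of this total. The set $S$ of leaves that end in $v$ and have $y\ge\nu$ therefore satisfies
$$
\sum_{w\in S}q\epsilon_w\gtrsim N^{-\alpha},\qquad\sum_{w\in S}p\epsilon_w^2\lesssim\nu^{-1-t}=\frac1N. \tag{20}
$$

Let $h(x)=\epsilon_w$ if $x$ ends in a word $w\in S$, and let $h(x)=0$ otherwise. Then $\sup h$ decays as a power of $N$. For a small constant $\eta>0$, define
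$$
g_1(a|x)=[1-\eta h(x)]\,g_0(a|x)+\eta h(x)\mathbf 1_{a=a_*}\equiv g_0(a|x)[1+\xi(a,x)]. \tag{21}
$$
Here $\xi=\eta h\,[\mathbf 1_{a=a_*}/g_0(a_*|x)-1]$, so $|\xi|\le\eta h/\delta$ and $\sum_ag_0\xi=0$.

Two pasts that share their last $j$ symbols either end in the same leaf, or both end in leaves longer than $j$. In both cases $|h(x)-h(x')|\le e^{-\kappa j}$. Thus $\ln(1+\xi)$ differs between them by $\lesssim\eta e^{-\kappa j}$, and $g_1$ obeys Eq (2) if $\eta$ is small. Its stationary law $P_1$ exists by continuity and is unique by mixing. It belongs to $\mathcal U_N$ for large $N$.

By Eq (8), conditioning on the past changes the probability of a record by at most a factor $R$. Using $-\ln(1+\xi)\le-\xi+\xi^2$ and Eq (20), the Kullback–Leibler divergence between the two laws of the record is
$$
\mathcal D\le2\ln R-N\langle\ln(1+\xi)\rangle_{P_0}\le2\ln R+N\langle\xi^2\rangle_{P_0}\lesssim1.
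$$
The Bretagnolle–Huber inequality [14] now gives, for every event $A$ determined by the record,
$$
P_0(A)+P_1(A^c)\ge\tfrac12e^{-\mathcal D}\gtrsim1. \tag{22}
$$

It follows that any regular function has means under $P_0$ and $P_1$ that differ by $O(N^{-1/2})$. Indeed, its time average over the record, with the unobserved symbols filled in arbitrarily, estimates its mean with squared error $\lesssim1/N$. Let $A$ be the event that this average is closer to the mean under $P_1$. If the means differ by $z$, Chebyshev's inequality makes the left side of Eq (22) $\lesssim1/(Nz^2)$, so $z\lesssim N^{-1/2}$.

We use this fact twice. The functions $P_0(w|x)/p(w)$ are regular uniformly in $w$, by Eq (8), so their means under $P_1$ tend to one. Also $P_1(w|x)/P_0(w|x)\to1$ uniformly for $|w|\le K+1$, because $K\sup h\to0$. The word probabilities of $P_1$ therefore obey $p_1/p\to1$ and $q_1/q\to1$, uniformly over these words. Second, we apply the fact to $\ln g_0$ and its time reverse. With $Q_1$ the reverse of $P_1$, Eq (4) gives
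$$
\sigma(P_0)-\sigma(P_1)=\langle\ln(1+\xi)\rangle_{Q_1}-\langle\ln(1+\xi)\rangle_{P_1}+O(N^{-1/2}). \tag{23}
$$
The second average is at most $\langle\xi\rangle_{P_1}=\langle\sum_ag_0\xi^2\rangle_{P_1}\lesssim1/N$. For the first, Eqs (19) and (20) give
$$
\langle\ln(1+\xi)\rangle_{Q_1}\ge\langle\xi-\xi^2\rangle_{Q_1}\ge\eta\,[e^{\sigma/2}-1-o(1)]\sum_{w\in S}q\epsilon_w\gtrsim N^{-\alpha}.
$$
Since $\alpha<1/2$, the difference in Eq (23) is $\gtrsim N^{-\alpha}$. Taking $A$ in Eq (22) to be the event that $\check\sigma$ is closer to $\sigma(P_1)$ than to $\sigma(P_0)$ proves Eq (18).

Across $\mathcal U_N$, word probabilities differ from those of $P_0$ by at most a factor $R^2e^{|w|/\ln N}$. So $\Lambda$ and $\Gamma$ change by $O(1/\ln N)$ on bounded intervals, and so do $\alpha$ and $\beta$. This changes $N^{-\alpha}$ by only a constant factor. Combining Eqs (14) and (18), *whenever $\beta>\alpha$, and in particular whenever $2\kappa>\ln m$,*
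$$
\boxed{\ \inf_{\check\sigma}\ \sup_{P\in\mathcal U_N}\left\langle[\check\sigma-\sigma(P)]^2\right\rangle_P^{1/2}\asymp N^{-t/(1+t)},\qquad\Lambda(t)=\kappa(1-t).\ } \tag{24}
$$
There are no logarithmic corrections. The single estimator in Eq (12) attains this rate near every such $P_0$, without being given $\Lambda$.

Consider first a two-state Markov chain. It is reversible, so $\Lambda=0$, $t=1$ and $\alpha=1/2$. For any choice of $\kappa>\frac12\ln2$, Eq (14) shows that we recover zero within $O(N^{-1/2})$. The same is true of every reversible process obeying Eq (2) with $2\kappa>\ln m$, whether or not it is Markovian.

Next take a three-state ring that steps clockwise with probability $2/5$, steps counterclockwise with probability $1/10$, and otherwise stays put. The steps are independent, so
$$
\sigma=\tfrac{3}{10}\ln4,\qquad\Lambda(s)=\ln\left[\tfrac12+\tfrac25\,4^{s}+\tfrac1{10}\,4^{-s}\right]. \tag{25}
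$$
Suppose that we cannot exclude hidden memory that decays at the rate $\kappa=2\ln1.35\approx0.60$ per step. Then $2\kappa>\ln3$, and $t=1/2$ solves $\Lambda(t)=\kappa(1-t)$. The optimal error is of order $N^{-1/3}$. Each additional digit of $\sigma$ costs a thousand times more data, compared with a hundred times if the system were known to be Markovian.

This example also shows why the depth of the tree should vary. At a uniform depth $k$, with counts replaced by their means, Eq (11) gives $\mathcal E\asymp e^{-\kappa k}+[e^{k\Lambda(1)}/N]^{1/2}$. The best choice of $k$ yields the exponent $\kappa/[2\kappa+\Lambda(1)]\approx0.31$, which falls short of $1/3$.

Earlier model-free estimators of $\sigma$ use fixed words [3–5], compression [3], or recurrence and waiting times [15,16]. Consistency has been proved for several estimators of the last two kinds [15–17]. Chazottes and Redig [15] obtain a central limit theorem in the word length, which corresponds to fluctuations of order $(\ln N)^{-1/2}$. Context trees have also been used to estimate divergence rates [18]. Optimal rates are known for the divergence between two distributions sampled independently [19,20]. For the entropy rate of processes with memory there are concentration bounds [21,22], and a central limit theorem at the usual $N^{-1/2}$ scale when memory decays fast enough [23]. As far as we know, neither an optimal rate for $\sigma$ nor the failure of the $N^{-1/2}$ law has been established before.

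The closest analogue of Eq (24) that we know comes from reinforcement learning. Hu and Wager [24] show that evaluating one policy from data collected under another has worst-case exponent $1/(2+t_0\zeta)$. There $t_0$ is a mixing time and $\zeta$ bounds a known log likelihood ratio. In our problem the likelihood ratio is itself unknown, and the exponent is determined process by process, through the full generating function. The link between dissipation and the number of samples needed to see reversed trajectories is due to Jarzynski, in the setting of free energy estimates [25]. Our use of a tilted weight at a stopping time follows Cramér's treatment of ruin probabilities [26].

Several questions remain open. When memory is long enough that $\beta\le\alpha$, both bounds still hold but they do not meet, and we have not found the optimal rate. This may be the relevant regime for finely binned spike trains, such as those in Ref [5]. The rate $\kappa$ must be supplied, although a value that is too small still gives valid error bars. Equation (2) excludes forbidden transitions and power-law memory. Our constants are not optimized, and we have not tested the estimator on simulated or experimental data.

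In summary, irreversibility can be estimated from one correlated record with controlled errors and no extrapolation. Without a model, accuracy $\epsilon$ requires at least of order $\epsilon^{-2-\sigma/\kappa}$ samples, so the entropy produced in one memory time adds to the exponent of the cost. When $2\kappa>\ln m$, the exact exponent is fixed by the fluctuations of the entropy production, and the estimator given here attains it.

---

[1] J. L. Lebowitz and H. Spohn, J. Stat. Phys. **95**, 333 (1999).

[2] P. Gaspard, J. Stat. Phys. **117**, 599 (2004).

[3] É. Roldán and J. M. R. Parrondo, Phys. Rev. Lett. **105**, 150607 (2010); Phys. Rev. E **85**, 031129 (2012).

[4] T. Schwarz, A. B. Kolomeisky, and A. Godec, Phys. Rev. Lett. **137**, 187401 (2026).

[5] T. GrandPre, G. Teza, and W. Bialek, arXiv:2412.19772.

[6] S. P. Strong, R. Koberle, R. R. de Ruyter van Steveninck, and W. Bialek, Phys. Rev. Lett. **80**, 197 (1998).

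[7] T. E. Harris, Pacific J. Math. **5**, 707 (1955).

[8] J. Rissanen, IEEE Trans. Inf. Theory **29**, 656 (1983).

[9] X. Bressaud, R. Fernández, and A. Galves, Electron. J. Probab. **4**, no. 3 (1999).

[10] P. Grassberger, Phys. Lett. A **128**, 369 (1988).

[11] Z. Zhang and M. Grabchak, Neural Comput. **26**, 2570 (2014).

[12] S. Boucheron, G. Lugosi, and P. Massart, *Concentration Inequalities* (Oxford, 2013).

[13] P. Billingsley, Ann. Math. Stat. **32**, 12 (1961).

[14] A. B. Tsybakov, *Introduction to Nonparametric Estimation* (Springer, 2009), Ch. 2.

[15] J.-R. Chazottes and F. Redig, arXiv:math-ph/0503071.

[16] G. Cristadoro, M. Degli Esposti, V. Jakšić, and R. Raquépas, arXiv:2209.09716.

[17] N. Barnfield, R. Grondin, G. Pozzoli, and R. Raquépas, arXiv:2408.08809.

[18] H. Cai, S. R. Kulkarni, and S. Verdú, IEEE Trans. Inf. Theory **52**, 3456 (2006).

[19] Y. Han, J. Jiao, and T. Weissman, arXiv:1605.09124.

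[20] Y. Bu, S. Zou, Y. Liang, and V. V. Veeravalli, arXiv:1607.02653.

[21] J.-R. Chazottes and C. Maldonado, arXiv:1102.1816.

[22] J. O. Santana and R. F. Ferreira, arXiv:2609.32713.

[23] D. Gabrielli, A. Galves, and D. Guiol, Math. Phys. Electron. J. **9**, no. 5 (2003).

[24] Y. Hu and S. Wager, arXiv:2110.12343.

[25] C. Jarzynski, Phys. Rev. E **73**, 046105 (2006).

[26] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. (Wiley, 1971), Ch. XII.
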